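\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\na}{\nabla}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ol}{\overline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Expanding solitons with constant scalar curvature]{Rigidity of gradient expanding Ricci solitons with constant scalar curvature and totally geodesic focal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that a complete gradient expanding Ricci soliton with constant scalar curvature, of any dimension, is rigid if and only if the critical set of its potential function is totally geodesic. No curvature bound is assumed, and the critical set may be noncompact. In fact, we prove a local theorem which needs no completeness and holds for both signs of the soliton constant. As an application, the two-sided Ricci bound in a rigidity criterion of Petersen and Wylie can be replaced by a one-sided bound near a single critical point. The method also applies to quasi-Einstein manifolds.
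\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a connected Riemannian manifold and $f$ a smooth function on it. The triple $(M^n,g,f)$ is a {\it gradient Ricci soliton}, with {\it potential function} $f$, when
\begin{equation}\label{sol}
Rc+\na^2 f=\lambda g
\end{equation}
holds for a constant $\lambda$. The cases $\lambda>0$, $\lambda=0$ and $\lambda<0$ are called shrinking, steady and expanding. These metrics generate the self-similar Ricci flows \cite{Ha}.

The most elementary examples are the products $N^k\times\RR^m$, where $N$ is Einstein with constant $\lambda$ and $f=\frac{\lambda}{2}|y|^2$ on $\RR^m$. Petersen and Wylie \cite{PW1} call a soliton {\it rigid} if it is a quotient of such a product by a group acting freely on $N$ and orthogonally on $\RR^m$. Rigid solitons have constant scalar curvature $R$, and it is an open problem whether the converse holds for complete solitons. A steady soliton with constant $R$ is Ricci flat, so the problem concerns $\lambda\neq0$. Petersen and Wylie proved the converse when the soliton is radially flat, or when $Rc$ lies between $0$ and $\lambda g$. Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} showed that $R=k\lambda$, where $k$ is the dimension of the {\it focal set}
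\[N=\{\na f=0\},\]
which is a nonempty submanifold. They also obtained rigidity when $Rc$ has constant rank, when it has at most three distinct eigenvalues, and when $k=n-1$.

For shrinking solitons the converse is a conjecture of H.-D. Cao, and there has been much recent progress. Cheng and Zhou \cite{CZ} settled dimension four. After work of Li, Ou, Qu and Wu \cite{LOQW}, Hor\'acio \cite{Ho2} treated focal sets of low dimension and settled dimension five. The closest result to ours is due to Li, Li, Ou, Qu, Wu and Zhou \cite{LLOQWZ}. They proved, in every dimension, that a complete shrinking soliton with constant scalar curvature and totally geodesic focal set is rigid.

Less is known about expanding solitons. The K\"ahler case was solved, for both signs of $\lambda$, by Hor\'acio \cite{Ho1}; see also \cite{LOWZ,HLOWZ}. Outside it, the expanding case lacks several features of the shrinking one. The focal set need not be compact, the potential need not be proper, and the measure $e^{-f}dV$ has infinite mass when $f$ is nonconstant. Our main result is that the criterion of \cite{LLOQWZ} holds nevertheless.

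\begin{theorem}\label{main}
Let $(M^n,g,f)$ be a complete gradient expanding Ricci soliton with constant scalar curvature. Then it is rigid if and only if its focal set is totally geodesic.
\end{theorem}

We deduce this from a statement with no global hypothesis.

\begin{theorem}\label{local}
Let $(M^n,g,f)$ be a connected, not necessarily complete, gradient Ricci soliton with $\lambda\ne0$ and constant scalar curvature. Suppose that $f$ has a critical point near which the focal set is totally geodesic. Then $Rc$ is parallel on $M$, and each of its eigenvalues is $0$ or $\lambda$.
\end{theorem}

\begin{remark}
For complete shrinking solitons, Theorem \ref{local} recovers the theorem of \cite{LLOQWZ}. To our knowledge the expanding and the incomplete cases are new. The critical point is needed: in Section 5 we give incomplete expanders with constant scalar curvature, in all dimensions $n\ge5$, which are not locally rigid.
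\end{remark}

\begin{remark}
We do not solve the general problem. The focal set is always minimal, and Theorem \ref{main} reduces the expanding case to the question whether it must be totally geodesic. That question remains open.
\end{remark}

Theorem \ref{local} gives criteria which can be checked on an arbitrarily small open set.

\begin{corollary}\label{cor}
Let $(M^n,g,f)$ be a complete gradient Ricci soliton with $\lambda\neq0$ and constant scalar curvature $R$. Each of the following conditions is equivalent to rigidity:
\begin{enumerate}
\item[(i)] $\lambda^{-1}Rc\le g$ near some critical point of $f$;
\item[(ii)] the intrinsic scalar curvature of $N$ is at most $R$ on a nonempty open subset of $N$;
\item[(iii)] $\na Rc=0$ on a nonempty open subset of $N$.
\end{enumerate}
In particular, a complete expanding soliton with constant scalar curvature and $Rc\ge\lambda g$ is rigid.
\end{corollary}

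The same argument applies to quasi-Einstein manifolds with constant scalar curvature. These were studied by He, Petersen and Wylie \cite{HPW2}. Compact ones with boundary and low-dimensional focal set were recently treated by Hor\'acio \cite{Ho3}.

\begin{theorem}\label{quasi}
Let $(M^n,g)$ be connected with constant scalar curvature, and let $u>0$ satisfy
\begin{equation}\label{qe}
\na^2u=\frac uq\,(Rc-\lambda g)
\end{equation}
for constants $q>1$ and $\lambda\in\RR$. If $u$ has a critical point near which its critical set is totally geodesic, then $Rc$ is parallel.
\end{theorem}

Our proof shares a standard identity with the work of Cao and Liu \cite{CL} on four-dimensional expanders, which builds on that of Munteanu and Wang \cite{MW}. Their estimates rest on the soliton identity
\begin{equation}\label{key}
\na_jR_{ik}-\na_iR_{jk}=R_{ijkl}\na_lf .
\end{equation}
Where $|\na f|$ is large, it lets the Ricci tensor control the rest of the geometry. This produces a positive quadratic term in an inequality for the drift Laplacian, and the maximum principle applies. We do not use their estimates, but we apply the same identity at the opposite extreme, where $\na f$ vanishes. There \eqref{key} says that $\na Rc$ is totally symmetric, which starts an induction on the order to which $M$ agrees with a product along $N$. At each order the Ricci tensor determines the Jacobian of the nearest point projection onto $N$, and a positive quadratic term again appears. In place of a maximum principle, we average over small normal spheres and compare leading Taylor coefficients. The tangential divergence terms, which cannot be integrated away on a noncompact $N$, turn out to be negligible at each point after averaging.

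Two further ingredients have precedents. Partial traces of the Ricci tensor were used as test functions in \cite{PW2,LOQW}. Our formula for the Jacobian comes from the Bochner formula of Eells and Sampson \cite{ES}, and is a relative of Walczak's formula for the mixed scalar curvature \cite{Wal}.

Section 2 sets up the geometry of a tube around $N$ and derives the exact identities we need. Theorems \ref{main} and \ref{local} and Corollary \ref{cor} are proved in Section 3, and Theorem \ref{quasi} in Section 4. Section 5 contains the examples and two questions.

\section{Preliminaries}

We identify symmetric $2$-tensors with self-adjoint endomorphisms, and write $\Delta_f=\Delta-\na_{\na f}$. Besides \eqref{key}, we use the following standard facts.

\begin{lemma}[\cite{Ha,PW1}]\label{ids}
On a gradient Ricci soliton, $R+|\na f|^2-2\lambda f$ is constant, and
\[R+\Delta f=n\lambda,\qquad \na R=2Rc(\na f),\qquad \Delta_fR=2\lambda R-2|Rc|^2 .\]
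\end{lemma}

Until the end of Section 3, we assume that $\lambda\ne0$ and that $R$ is constant. Add a constant to $f$ so that $|\na f|^2=2\lambda f$, and set
\[\rho=f/\lambda,\qquad E=\na\rho,\qquad P=\na^2\rho=g-\lambda^{-1}Rc,\qquad m=n-R/\lambda .\]
Lemma \ref{ids} gives $Rc(E)=0$ and $|Rc|^2=\lambda R$. Together with the contracted Bianchi identity, this yields
\begin{equation}\label{P}
|\na\rho|^2=2\rho,\qquad PE=E,\qquad \dv P=0,\qquad \tr P=|P|^2=m .
\end{equation}
In particular $N=\{\rho=0\}$. The next lemma is a local form of a theorem of Wang \cite{Wa}; see also \cite{FG}.

\begin{lemma}\label{focal}
Let $h$ be a smooth function with $|\na h|^2=2h$, and let $h(p)=0$. Near $p$, the set $N=\{h=0\}$ is a submanifold, $\na^2h$ is the orthogonal projection onto its normal bundle along $N$, and $h=r^2/2$, where $r$ is the distance to $N$. If $M$ is complete, then $h$ has a zero.
\end{lemma}

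\begin{proof}
Differentiating the equation twice shows that $\na^2h$ is a projection at every zero of $h$. Choose coordinates $(x,y)$ such that, at $p$, the $\partial_x$ span its kernel and the $\partial_y$ span its image. Near $p$, the set $N'=\{\partial_yh=0\}$ contains $N$, is a graph over $x$, and is tangent at $p$ to the kernel.

The restriction $h'=h|_{N'}$ is nonnegative, has zero Hessian at $p$, and satisfies $2h'\le C|\partial_xh'|^2$. Given $\varepsilon>0$, apply Taylor's formula between $x$ and $x-\varepsilon^{-1}\partial_xh'$. Since $h'\ge0$, we get $|\partial_xh'|^2\le2\varepsilon h'$ close enough to $p$. Taking $C\varepsilon<1$ gives $h'=0$, so $N=N'$ near $p$. Along $N$ we have $TN\subset\ker\na^2h$, and the dimensions agree.

Off $N$, the function $\sqrt{2h}$ has unit gradient, so $\sqrt{2h}\le r$. Its descending gradient line from a point $z$ reaches $N$ after length $\sqrt{2h(z)}$, provided that $z$ is near $p$ or $M$ is complete. This proves the remaining assertions.
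\end{proof}

Thus $N$ has codimension $m$ and dimension $k=n-m$, and $R=k\lambda$. If $m=0$ or $m=n$, then \eqref{P} gives $P=0$ or $P=g$, and all our results are immediate. We therefore assume $1\le m\le n-1$.

Fix a small coordinate ball $U\subset N$ and an orthonormal normal frame $\xi_1,\dots,\xi_m$ over it. The map $(x,y)\mapsto\exp_x(\sum y^\alpha\xi_\alpha)$ identifies a tube $\mathcal T$ around $U$ with $U\times\{|y|<\varepsilon\}$. In these coordinates $r=|y|$ and $E=r\partial_r$, and the nearest point projection is $\pi(x,y)=x$. Tensor bundles over $U$ are pulled back by $\pi$ together with their connections. For a section $s$ of such a pullback we have $\na_Es=r\partial_rs$, which we write as $Es$.

We write $s=O(r^j)$ if the smooth tensor $s$ vanishes to order $j$ along $U$. A covariant derivative lowers the order by at most one. Differentiation along a vector field which is tangent to $N$ along $N$ does not lower it. Since $E$ multiplies the Taylor term of degree $j$ in $y$ by $j$, we have
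\begin{equation}\label{euler}
\begin{gathered}
s|_U=0\ \text{ and }\ Es=O(r^j)\ \Longrightarrow\ s=O(r^j),\\
(E+2)s=O(r^j)\ \Longrightarrow\ s=O(r^j).
\end{gathered}
\end{equation}

For a section $s$ of a pulled back bundle, let $\ol s(x,r)$ be the mean of $s(x,r\theta)$ over $\theta\in\mathbb S^{m-1}$. It is smooth, and even in $r$. If $s=O(r^j)$, then $\ol s$ and all its $x$-derivatives are $O(r^j)$.

\begin{lemma}\label{avg}
If $Z$ is a vector field on $\mathcal T$ with values in a pulled back tensor bundle, then
\[\ol{\dv Z}=r^{1-m}\partial_r\Big(r^{m-1}\,\ol{\langle Z,\na r\rangle}\Big)+\dv_N\ol{d\pi(Z)} .\]
\end{lemma}

\begin{proof}
Write $dV_g=\Theta\,dV_N\,dy$, so that $\Theta=1$ on $U$. From $m=\dv E=m+E\log\Theta$ we get $\Theta\equiv1$. Hence $\dv Z$ is the sum of $\partial_\alpha Z^\alpha$ and the divergence on $N$ of $d\pi(Z)$, taken with $y$ fixed. The latter includes the connection terms, and its coefficients depend only on $x$, so it commutes with averaging. For the former, use the Euclidean divergence theorem and $\langle Z,\na r\rangle=Z^\alpha y^\alpha/r$.
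\end{proof}

Call $\ker d\pi$ the vertical space and its orthogonal complement the horizontal space. Let $\Pi$ be the orthogonal projection onto the vertical space, and put
\begin{gather*}
Q=P-\Pi,\qquad W=d\pi\,d\pi^*,\qquad w=W-I,\\
\sigma=-\tfrac12\log\det W,\qquad B=\na d\pi,\qquad\tau=\tr B .
\end{gather*}
Here $W$ is a positive self-adjoint endomorphism of $\pi^*TN$, and $e^{-\sigma}$ is the Jacobian of $\pi$. The quantities $Q$, $w$ and $\sigma$ vanish on $U$, and
\begin{equation}\label{Pi}
I-\Pi=d\pi^*\,W^{-1}d\pi .
\end{equation}
The horizontal lift of $\xi\in TN$ is $\xi^H=d\pi^*W^{-1}\xi$. We write $D_\xi s=\na_{\xi^H}s$.

For a symmetric tensor $h$ on $N$, define $\mathcal R(h)\xi=h^{ab}Rm^N(\xi,\partial_a)\partial_b$, with the sign for which $\mathcal R(I)=Rc^N$. Then $\mathcal R(h)$ is self-adjoint and $\tr\mathcal R(h)=\langle Rc^N,h\rangle$. The Bochner formula for maps \cite{ES} reads
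\begin{equation}\label{weitz}
\Delta\,d\pi=\na\tau+d\pi\circ Rc-\mathcal R(W)\circ d\pi .
\end{equation}

The following equations recover $W$, $\sigma$ and $\tau$ along the gradient lines of $f$.

\begin{lemma}\label{radial}
On $\mathcal T$ we have
\[Ew=-2\,d\pi\,Q\,d\pi^*,\qquad E\sigma=\tfrac12|Q|^2,\qquad E\tau=-2\langle P,B\rangle .\]
\end{lemma}

\begin{proof}
Differentiating $d\pi(E)=0$ gives
\begin{equation}\label{BE}
B(E,\cdot)=-d\pi\circ P .
\end{equation}
Hence $EW=-2\,d\pi\,P\,d\pi^*$, and the first identity follows from $d\pi\circ\Pi=0$. By \eqref{Pi},
\[E\sigma=-\tfrac12\tr(W^{-1}EW)=\tr\big((I-\Pi)P\big).\]
On the other hand, \eqref{P} gives $|Q|^2=2m-2\tr(\Pi P)=2\tr((I-\Pi)P)$. This proves the second identity.

Finally, take the divergence of \eqref{BE}:
\[(\Delta\,d\pi)(E)+\langle P,B\rangle=-\langle P,B\rangle-d\pi(\dv P).\]
Here $\dv P=0$, and $(\Delta\,d\pi)(E)=E\tau$ by \eqref{weitz}, because $Rc(E)=0$ and $d\pi(E)=0$.
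\end{proof}

Choose an orthonormal frame $v_a$, $1\le a\le k$, of $TN$ over $U$. The fields $e_a=d\pi^*W^{-1/2}v_a$ form an orthonormal horizontal frame, tangent to $N$ along $N$. Complete it by an orthonormal vertical frame $e_\alpha$. Indices $a,b,c$ are horizontal, $\alpha,\gamma$ are vertical, and $i,j$ run over both ranges. Put
\[\beta^a_{ij}=\big\langle W^{-1/2}B(e_i,e_j),v_a\big\rangle=\beta^a_{ji},\qquad B_j=B(e_j,\cdot).\]
Since $\na_jW=B_j\,d\pi^*+d\pi\,B_j^*$, we have
\begin{equation}\label{dW}
\big\langle W^{-1/2}(\na_jW)W^{-1/2}v_a,v_b\big\rangle=\beta^a_{jb}+\beta^b_{ja}.
\end{equation}

\begin{lemma}\label{elliptic}
Let $S=(D\tau)\circ W$. Then
\begin{align}
\Delta_fW&=2\sum_jB_jB_j^*+S+S^*+2\lambda W-\mathcal R(W)W-W\mathcal R(W),\label{eqW}\\
\Delta_f\sigma+\Gamma&=\langle Rc^N,W\rangle-k\lambda-\tr D\tau+\Lambda,\label{eqs}
\end{align}
where
\begin{align*}
\Gamma&=\sum(\beta^a_{\alpha\gamma})^2+\frac12\sum(\beta^a_{\alpha b}-\beta^b_{\alpha a})^2,\\
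\Lambda&=\frac12\sum(\beta^a_{cb}+\beta^b_{ca})^2-\sum(\beta^a_{bc})^2 .
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{BE}, $\na_{\na f}\,d\pi=-d\pi\circ\na^2f$. So \eqref{weitz} and \eqref{sol} give
\[\Delta_f\,d\pi=\na\tau+\lambda\,d\pi-\mathcal R(W)\circ d\pi .\]
As $d\pi^*\xi=(W\xi)^H$, we have $\na\tau\circ d\pi^*=S$. The product rule now gives \eqref{eqW}.

Next, by \eqref{dW} and \eqref{eqW},
\begin{align*}
-\Delta_f\sigma&=\frac12\tr(W^{-1}\Delta_fW)-\frac12\sum_j\tr\big((W^{-1}\na_jW)^2\big)\\
&=\sum(\beta^a_{ij})^2-\frac12\sum(\beta^a_{jb}+\beta^b_{ja})^2+\tr D\tau+k\lambda-\langle Rc^N,W\rangle .
\end{align*}
Split the indices $i,j$ into their two ranges. The terms with exactly one vertical index combine to
\[2\sum(\beta^a_{\alpha b})^2-\frac12\sum(\beta^a_{\alpha b}+\beta^b_{\alpha a})^2=\frac12\sum(\beta^a_{\alpha b}-\beta^b_{\alpha a})^2 .\]
So the two sums together equal $\Gamma-\Lambda$, which proves \eqref{eqs}.
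\end{proof}

\section{Proofs of the main results}

We begin with the behavior along $N$ to first order. For a normal vector $V$, let $A_VX=-(\na_XV)^\top$ be the shape operator, extended by zero to the normal space. Put $|A|^2=\sum_\alpha|A_{\xi_\alpha}|^2$.

\begin{proposition}\label{first}
Along $U$, for tangent vectors $X,X'$ and normal vectors $V,V'$,
\begin{gather*}
B(X,X')=B(V,V')=0,\qquad B(X,V)=A_VX,\\
\na_VQ=\na_VP=-A_V .
\end{gather*}
Moreover, $N$ is minimal and its scalar curvature is $R^N=k\lambda+\frac12|A|^2$.
\end{proposition}

\begin{proof}
Along $U$, $d\pi$ is the orthogonal projection onto $TN$. Since $\pi|_U$ is the identity, $B(X,X')=0$. Since $\pi$ is constant along normal geodesics, $B(V,V')=0$. Differentiating $d\pi(V)=0$ along $N$ gives $B(X,V)=A_VX$.

Differentiating $d\pi\circ\Pi=0$ in the direction $V$ gives $(I-\Pi)\na_V\Pi=0$. As $\na_V\Pi$ is self-adjoint and $\Pi(\na_V\Pi)\Pi=0$, we obtain $\na_V\Pi=0$. Hence $\na_VQ=\na_VP$.

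By \eqref{key}, $\na P$ is totally symmetric on $N$. Along $N$, $P$ is the normal projection, so $(\na_XP)V=-A_VX$. Therefore $(\na_VP)X=-A_VX$. Also $(\na_VP)(V,V)$ is the third derivative of $\rho=r^2/2$ along a normal geodesic, which is zero. By polarization, all purely normal components of $\na P$ vanish. Thus $\na_VP=-A_V$, and $\tr A_V=0$ because $\tr P$ is constant.

Lemma \ref{radial} now gives $\sigma=\frac14|A_y|^2+O(r^3)$, so $\Delta_f\sigma=\frac12|A|^2$ on $U$. On $U$ we also have $\Gamma=\Lambda=0$, because the shape operators are symmetric. Finally $\tau=0$ on $U$, so $D\tau=0$ there. The formula for $R^N$ is therefore \eqref{eqs} evaluated on $U$.
\end{proof}

Assume from now on that $U$ is totally geodesic. For an integer $\ell\ge2$, consider the condition
\begin{equation*}
Q=O(r^\ell)\quad\text{and}\quad B=O(r^{\ell-1}).\tag{$H_\ell$}
\end{equation*}
By Proposition \ref{first}, $(H_2)$ holds and the tensor
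\[T=Rc^N-\lambda g_N\]
is trace free on $U$. Hence $\dv_NT=0$, by the contracted Bianchi identity on $N$. We shall prove that $(H_\ell)$ implies $(H_{\ell+1})$. Let
\[\mathcal D=\partial_r^2+\Big(\frac{m-1}r-\lambda r\Big)\partial_r ,\]
so that
\begin{equation}\label{Dr}
\mathcal D\,r^{2j}=2j(2j+m-2)\,r^{2j-2}+O(r^{2j})\qquad(j\ge1).
\end{equation}

\begin{proposition}\label{orders}
Assume $(H_\ell)$. Then $w$, $\tau$ and $\beta^a_{bc}$ are $O(r^\ell)$, $\sigma=O(r^{2\ell})$, and $\ol\tau=\dv_N\ol w$. Moreover, if a section $s$ of a pulled back tensor bundle is $O(r^\ell)$, then $Ds=O(r^\ell)$ and
\begin{equation}\label{comm}
\ol{Ds}=\na^N\ol s+O(r^{2\ell}),\qquad \ol{\Delta_fs}=\mathcal D\ol s+\Delta_N\ol s+O(r^{2\ell}).
\end{equation}
\end{proposition}

\begin{proof}
The orders of $w$ and $\sigma$ follow from Lemma \ref{radial} and \eqref{euler}. Horizontal fields are tangent to $N$ along $N$, so horizontal differentiation preserves orders. By \eqref{dW}, it follows that
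\[C_{c,ab}:=\beta^a_{cb}+\beta^b_{ca}=O(r^\ell).\]
Then $2\beta^a_{bc}=C_{b,ac}+C_{c,ab}-C_{a,bc}=O(r^\ell)$ as well.

Writing $P=I-(I-\Pi)+Q$ in the third identity of Lemma \ref{radial}, we find
\[(E+2)\tau=2\sum_bB(e_b,e_b)-2\langle Q,B\rangle=O(r^\ell).\]
So $\tau=O(r^\ell)$ by \eqref{euler}. Now apply Lemma \ref{avg} to the $\pi^*TN$-valued field $Z=d\pi^*$. It is orthogonal to $\na r$, and it satisfies $\dv Z=\tau$ and $d\pi(Z)=W$. This gives $\ol\tau=\dv_N\ol w$.

Let $\xi$ be a vector field on $U$. From $\xi^H=d\pi^*W^{-1}\xi$ we compute
\[\dv\xi^H=\langle\tau,W^{-1}\xi\rangle+\sum_a\big\langle d\pi(e_a),(\na_{e_a}W^{-1})\xi\big\rangle+\dv_N\xi=\dv_N\xi+O(r^\ell).\]
Since $\xi^H\perp\na r$, Lemma \ref{avg} applied to $Z=\xi^H\otimes s$ gives
\[\ol{D_\xi s}+\ol{(\dv\xi^H)\,s}=\na^N_\xi\ol s+(\dv_N\xi)\,\ol s .\]
The first formula in \eqref{comm} follows. For the second, apply Lemma \ref{avg} to $Z=\na s$. Here $d\pi(Z)$ is the contraction of $W$ with $Ds$, so it equals $Ds+O(r^{2\ell})$. The first formula and $\na_{\na f}s=\lambda r\partial_rs$ complete the proof.
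\end{proof}

The next proposition takes the place of integration over $N$. Although $w$ is only known to be $O(r^\ell)$, its spherical mean is explicit up to twice that order.

\begin{proposition}\label{mean}
Assume $(H_\ell)$. Then
\[\ol w=-\frac{r^2}m\,T+O(r^{2\ell}),\]
and $T=0$ if $\ell\ge3$.
\end{proposition}

\begin{proof}
In \eqref{eqW}, substitute $W=I+w$. We have $\sum B_jB_j^*=O(r^{2\ell-2})$ and $S=D\tau+O(r^{2\ell})$, and terms quadratic in $w$ are $O(r^{2\ell})$. Averaging and using Proposition \ref{orders}, we obtain
\begin{equation}\label{lin}
\mathcal D\ol w=-2T+\mathcal L\ol w+O(r^{2\ell-2}),
\end{equation}
where
\[\mathcal Lh=-\Delta_Nh+\na^N\dv_Nh+(\na^N\dv_Nh)^*+2\lambda h-2\mathcal R(h)-Rc^Nh-hRc^N .\]
All that matters is that $\mathcal L$ is a linear differential operator on $U$, independent of $r$.

Let $\sum_{j\ge1}w_j(x)r^{2j}$ be the Taylor series of $\ol w$. Since $2\ell-2>0$, the constant term of \eqref{lin} gives $w_1=-T/m$. This proves the claim for $\ell=2$.

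If $\ell\ge3$, then $w=O(r^3)$ forces $w_1=0$, so $T=0$. Suppose that $2\le j\le\ell-1$ and that $w_1,\dots,w_{j-1}$ vanish on $U$. By \eqref{Dr}, the coefficient of $r^{2j-2}$ in \eqref{lin} gives $2j(2j+m-2)w_j=0$. By induction on $j$, $\ol w=O(r^{2\ell})$.
\end{proof}

\begin{proposition}\label{step}
If $(H_\ell)$ holds, then so does $(H_{\ell+1})$.
\end{proposition}

\begin{proof}
We average \eqref{eqs}. By Proposition \ref{orders}, $\Lambda$ and $\Delta_N\ol\sigma$ are $O(r^{2\ell})$, and
\[\ol{\tr D\tau}=\dv_N\dv_N\ol w+O(r^{2\ell}).\]
Since $\tr T=0$, it follows that
\[\mathcal D\ol\sigma+\ol\Gamma=\langle Rc^N,\ol w\rangle-\dv_N\dv_N\ol w+O(r^{2\ell}).\]
Insert Proposition \ref{mean}, and use $\dv_NT=0$ and $\langle Rc^N,T\rangle=|T|^2$. This yields
\begin{equation}\label{final}
\mathcal D\ol\sigma+\ol\Gamma+\frac{r^2}m|T|^2=O(r^{2\ell}).
\end{equation}

We compare the coefficients of $r^{2\ell-2}$. Let $Q_\ell(x,y)$ be the Taylor term of degree $\ell$ in $y$ of the matrix of $Q$ in the frame $e_i$. Let $c_1(x)\ge0$ be the mean of $|Q_\ell|^2$ over $|y|=1$. Since $E\sigma=\frac12|Q|^2$ and $\ol\sigma$ is even in $r$, we have
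\[\ol\sigma=\frac{c_1}{4\ell}\,r^{2\ell}+O(r^{2\ell+2}),\qquad \mathcal D\ol\sigma=\frac{2\ell+m-2}2\,c_1\,r^{2\ell-2}+O(r^{2\ell}).\]
Next, $\Gamma$ is a sum of squares of functions which are $O(r^{\ell-1})$. So $\ol\Gamma=c_2(x)r^{2\ell-2}+O(r^{2\ell})$, where $c_2\ge0$ is the spherical mean of the sum of the squares of their Taylor terms of degree $\ell-1$. The last term on the left of \eqref{final} is also a nonnegative multiple of $r^{2\ell-2}$, because $T=0$ unless $\ell=2$. Therefore $c_1=c_2=0$ on $U$.

From $c_1=0$ we get $Q=O(r^{\ell+1})$. Then $w=O(r^{\ell+1})$ by Lemma \ref{radial}, and \eqref{dW} gives $\beta^a_{\alpha b}+\beta^b_{\alpha a}=O(r^\ell)$. From $c_2=0$ we get
\[\beta^a_{\alpha\gamma}=O(r^\ell),\qquad \beta^a_{\alpha b}-\beta^b_{\alpha a}=O(r^\ell).\]
Finally, $\beta^a_{bc}=O(r^\ell)$ by Proposition \ref{orders}. Thus all components of $B$ are $O(r^\ell)$.
\end{proof}

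We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{local}]
Choose $U$ inside the totally geodesic part of $N$. By Propositions \ref{first} and \ref{step}, $Q$ and $B$ vanish to infinite order along $U$. By \eqref{Pi}, so does $\na\Pi$. Hence so does $\na Rc=-\lambda(\na Q+\na\Pi)$.

The metric of a Ricci soliton, complete or not, is real analytic in suitable coordinates \cite{Ko}. Since $M$ is connected, $\na Rc\equiv0$. The eigenvalues of $Rc$ are therefore constant, and on $U$ they are $0$ and $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The focal set is nonempty by Lemma \ref{focal}. If it is totally geodesic, Theorem \ref{local} shows that $Rc$ lies between $0$ and $\lambda g$. By \cite[Theorem 1.2 and Proposition 1.3]{PW1}, a complete nonsteady soliton with constant scalar curvature and this property is rigid. Conversely, the focal set of a rigid soliton is locally $N\times\{0\}\subset N\times\RR^m$, which is totally geodesic.
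\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Rigid solitons satisfy all three conditions. For the converse, it suffices, as in the last proof, to show that $A=0$ on a nonempty open subset of $N$. Under (ii) or (iii) this is immediate from Proposition \ref{first}.

Condition (i) says that $P\ge0$ near a point of $N$. Let $X$ and $V$ be a tangent and a normal vector at a nearby point of $N$, and extend $X$ by parallel transport along $t\mapsto\exp(tV)$. Proposition \ref{first} gives
\[0\le P(X,X)=-t\langle A_VX,X\rangle+O(t^2)\]
for small $t$ of both signs. Hence $A_V=0$.
\end{proof}

\section{Quasi-Einstein manifolds with constant scalar curvature}

In this section we prove Theorem \ref{quasi}. We first derive the analogue of \eqref{P}, which is known \cite{HPW2}. We then check that Sections 2 and 3 apply.

\begin{proof}[Proof of Theorem \ref{quasi}]
We may assume that $u$ is nonconstant and that $u=1$ at the given critical point $p$. Since $R$ is constant, the trace and divergence of \eqref{qe} give
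\[Rc(\na u)=\mu\na u,\qquad \mu=\frac{(n-1)\lambda-R}{q-1}.\]
Put $\kappa=(\lambda-\mu)/q$. Then $\na^2u(\na u)=-\kappa u\na u$, so $|\na u|^2=\kappa(1-u^2)$. In particular $\kappa\ne0$. Define
\[P=\frac{\lambda g-Rc}{q\kappa},\qquad m=\tr P=1+\frac\mu\kappa,\]
so that $\na^2u=-\kappa uP$. The Bochner formula for $u$ becomes
\[\kappa^2u^2\big(|P|^2-m\big)=\big((m-1)\kappa-\mu\big)|\na u|^2=0 .\]
Hence $\tr P=|P|^2=m$.

Near $p$, write $u=\cos(\sqrt\kappa\,r)$ if $\kappa>0$ and $u=\cosh(\sqrt{-\kappa}\,r)$ if $\kappa<0$. Then $h=r^2/2$ is a smooth function of $u$ and satisfies $|\na h|^2=2h$. By Lemma \ref{focal}, the critical set $N$ is a submanifold near $p$, $r$ is the distance to it, and $P$ is the normal projection along it. As before, we may assume $1\le m\le n-1$. Put
\[\rho=-\kappa^{-1}\log u,\qquad E=\na\rho,\qquad f=q\kappa\rho .\]
Then $\rho=\frac12r^2+O(r^4)$ is a smooth function of $r^2$, and
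\begin{equation}\label{qe2}
\na^2\rho=P+\kappa\,d\rho\otimes d\rho,\qquad Rc+\na^2f=\lambda g+q\kappa^2\,d\rho\otimes d\rho .
\end{equation}
Define $Q,W,w,\sigma,B,\tau$ as in Section 2. Four points need attention.

(a) We have $d\pi(E)=0$ and $B(E,E)=0$, and both $Rc(E)$ and $\dv\na^2\rho=\na\Delta\rho+Rc(E)$ are multiples of $E$. So the extra terms in \eqref{qe2} drop out, and Lemmas \ref{radial} and \ref{elliptic} hold as stated.

(b) On $N$ we have $\na P=\na^3\rho$. This tensor is totally symmetric there, since $\na\rho=0$. Also $\rho$ is even along normal geodesics. So Proposition \ref{first} holds as stated.

(c) Now $E=(1+O(r^2))\,r\partial_r$, with a radial coefficient. It still multiplies a Taylor term of degree $j$ by $j$, up to terms of higher degree. So \eqref{euler} and the leading term of $\ol\sigma$ are unchanged.

(d) Since $\Delta\rho=m+\kappa|\na\rho|^2$ is a function of $r$, so is the density $\Theta$. Lemma \ref{avg} holds with $r^{m-1}\Theta$ in place of $r^{m-1}$. Accordingly $\mathcal D$ becomes $\partial_r^2+(\frac{m-1}r+b(r))\partial_r$ with $b$ smooth and odd, and \eqref{Dr} is unchanged.

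Propositions \ref{orders}--\ref{step} use nothing else. Hence $\na Rc$ vanishes to infinite order at $p$. Solutions of \eqref{qe} with $u>0$ are real analytic in harmonic coordinates \cite{HPW1}, so $\na Rc\equiv0$.
\end{proof}

\section{Further remarks}

\subsection{Examples without critical points}
Theorem \ref{local} fails if $f$ has no critical point. The following examples are modeled on the Kasner metrics. Let $n\ge5$ and $c>0$, and choose $p_1,\dots,p_{n-2}$ with $\sum p_i=\sum p_i^2=1$. On $(0,\infty)\times\RR^{n-1}$ put
\[g=dr^2+dz^2+\sum_ie^{2U_i}dx_i^2,\qquad U_i=p_i\log r+c(1-p_i)z ,\]
and let $\lambda=-(n-3)c^2$ and $f=\frac\lambda2r^2$.

On the flat $(r,z)$-plane the Ricci tensor is $-\sum_i(\na^2U_i+dU_i\otimes dU_i)$. In the unit $x_i$-direction it is $-\Delta U_i-\langle\na U_i,\sum_j\na U_j\rangle$. All derivatives here are taken on the plane. It follows that $Rc$ and $\na^2f$ are diagonal in the directions $r,z,x_i$, with eigenvalues
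\[Rc:\quad 0,\ \lambda,\ \lambda(1-p_i);\qquad\qquad\na^2f:\quad\lambda,\ 0,\ \lambda p_i .\]
Thus $(g,f)$ is an incomplete gradient expanding soliton with $R=(n-2)\lambda$. For $(p_i)=(\frac23,\frac23,-\frac13,0,\dots,0)$ it is not locally rigid. So, in dimensions $n\ge5$, rigidity cannot follow from the equations on a region which avoids the focal set.

\subsection{Open questions}
The induction cannot start at $\ell=1$. By Proposition \ref{first}, the positive term at that order is balanced by the excess $R^N-k\lambda=\frac12|A|^2$, and there is no contradiction.

\medskip
{\bf Question 1.} Is the focal set of a complete nonsteady gradient Ricci soliton with constant scalar curvature always totally geodesic?

\begin{remark}
By Theorem \ref{local}, an affirmative answer is equivalent to the rigidity of all such solitons. In the K\"ahler case $N$ is the zero set of the Killing field $J\na f$, hence totally geodesic, and we recover the theorem of \cite{Ho1}. The answer is also affirmative if $k=1$, because $N$ is minimal. Proposition \ref{first} then gives $0=R^N=\lambda$. So the value $R=\lambda$, excluded for shrinking solitons in \cite{FG}, does not occur for expanding ones either.
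\end{remark}

{\bf Question 2.} Is there a germ of a gradient Ricci soliton with constant scalar curvature, at a critical point of $f$, whose focal set is not totally geodesic?

\end{document}
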